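# Implicit knowledge in every unawareness structure

Claude

*Autonomous unpublished manuscript*

**Abstract.** Belardinelli and Schipper proved that Fagin–Halpern awareness models are equivalent to Heifetz–Meier–Schipper (HMS) models that come equipped with implicit possibility correspondences, and deduced a completeness theorem. We remove the assumption that these correspondences are given. Every HMS model extends to one in which they are defined from explicit knowledge by a single formula. We characterize the models for which no new states are needed, and construct a finite model for which infinitely many are needed. We also interpret implicit knowledge directly in all HMS models, and give a decidable, strongly complete axiomatization of that interpretation.

## 1. Known results and new results

Fagin–Halpern (FH) models [FH] take implicit knowledge and awareness as primitives. HMS models [HMS1, HMS2] use a lattice of state spaces and explicit possibility correspondences $\Pi_i$. The two classes are equivalent for the language of explicit knowledge and awareness [HR, BR].

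For implicit knowledge, the best result I know is due to Belardinelli and Schipper [BS1, BS2]. They equip an HMS model with implicit possibility correspondences $\Lambda_i$ compatible with the $\Pi_i$. We call such a family a *complement*. They prove that complemented HMS models and FH models are modally equivalent, and that the Logic of Propositional Awareness (LPA) is sound and complete for complemented models. Kubono [K] has since translated a fragment of another awareness logic into their framework.

These results take the $\Lambda_i$ as given. The introduction of [BS2] remarks that "figuring out the precise conditions under which we can derive implicit knowledge from explicit knowledge is non-trivial". I know of no earlier solution to this problem.

Call an HMS model *self-complementing* if
$$\Lambda_i^\Pi(\omega)=\{u\text{ in the same space as }\omega:\ \Pi_i(u)=\Pi_i(\omega)\}$$
defines a complement. An *extension* of a model adds states to its spaces, and leaves the projections, possibility sets and valuation of the old states unchanged. This is a much stronger requirement than satisfying the same formulas.

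**Theorem A.**
1. Every HMS model $M$ has a self-complementing extension $M^+$. If $M$ is finite and has at most two atoms, $M^+$ can be chosen finite.
2. Every FH model is the FH transform of a self-complementing HMS model.
3. LPA is sound and strongly complete for self-complementing HMS models.

Thus every HMS model falls under the equivalence theorem of [BS1], after extension, and no additional primitive is required. The next two theorems show that the extension cannot be avoided and that the bound of two atoms is sharp.

**Theorem B.** For each HMS model there are equivalence relations $\approx_i$, defined in Section 4, such that the model has a complement if and only if every set $\Pi_i(\omega)$ lies in one $\approx_i$-class. In that case the classes form the coarsest complement. For finite models the condition is decidable in polynomial time. It fails in an eight-state model with one agent.

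**Theorem C.** There is a finite HMS model with three atoms and four agents, no finite extension of which has a complement.

Finally, implicit knowledge $\ell_i$ can be interpreted without adding states. Let $\mathrm{Kn}_i(\omega)$ be the set of $\ell$-free formulas that $i$ explicitly knows at $\omega$. Define $\Vdash$ on all HMS models by the usual clauses for the other connectives, together with:

> **(L)** $\omega\Vdash\ell_i\varphi$ iff $u\Vdash\varphi$ for every state $u$, of any HMS model, that has the same vocabulary as $\omega$ and satisfies $\mathrm{Kn}_i(u)=\mathrm{Kn}_i(\omega)$.

**Theorem D.** Under $\Vdash$, LPA plus one computable axiom scheme is sound and strongly complete for the class of all HMS models. This logic is decidable, and $\ell_i$ is effectively eliminable in it. For $\ell$-free $\varphi$, we have $\omega\Vdash\ell_i\varphi$ iff $\ell_i\varphi$ holds at every state of every complemented model that has the same $\ell$-free theory as $\omega$.

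Clause (L) is in the spirit of Levesque's "all I know" [Le] and of the consequence-based notions of implicit knowledge in [VQ, Lo]. Its closest relative is speculative knowledge [DFVW]. Speculative knowledge, however, violates the LPA axiom that agents implicitly know their own unawareness.

## 2. Preliminaries

Fix a nonempty countable set $\mathsf{At}$ of atoms and a nonempty finite set of agents.

### Models

A *pre-model* has nonempty disjoint spaces $S_\Phi$ for $\Phi\subseteq\mathsf{At}$. For $\Psi\subseteq\Phi$ there are projections $S_\Phi\to S_\Psi$, which compose and are the identity when $\Psi=\Phi$. A state $\omega\in S_\Phi$ has *level* (vocabulary) $\operatorname{lev}\omega=\Phi$. For arbitrary $\Psi$, we write $\omega|\Psi$ for its projection to $S_{\Phi\cap\Psi}$, and similarly for sets of states.

The valuation assigns to each atom $p$ a subset of $S_{\{p\}}$. In other words, the event of $p$ has base space $S_{\{p\}}$, as the comparison with FH models requires.

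Each $\Pi_i(\omega)$ is a nonempty subset of a single space $S_{\alpha_i(\omega)}$ with $\alpha_i(\omega)\subseteq\operatorname{lev}\omega$. We require:

- **(H1)** $\omega|\alpha_i(\omega)\in\Pi_i(\omega)$.
- **(H2)** If $s\in\Pi_i(\omega)$, then $\Pi_i(s)=\Pi_i(\omega)$.
- **(H3)** $\Pi_i(\omega|\Psi)=\Pi_i(\omega)|\Psi$ for all $\Psi$. In particular, $\alpha_i(\omega|\Psi)=\alpha_i(\omega)\cap\Psi$.

An *HMS model* is a pre-model with surjective projections.

This agrees with the definition in [BS1]. (H1) is Generalized Reflexivity and (H2) is Stationarity. (H3) implies the two remaining axioms:

- Projections Preserve Knowledge (PPK), which is (H3) for $\Psi\subseteq\alpha_i(\omega)$.
- Projections Preserve Ignorance (PPI), which says that every state projecting into $\Pi_i(\omega)$ also projects into $\Pi_i(\omega|\Psi)$.

Conversely, assume these two axioms and put $B=\alpha_i(\omega)\cap\Psi$. PPK gives $\Pi_i(\omega|B)=\Pi_i(\omega)|B$. PPI then gives $B=\alpha_i(\omega|B)\subseteq\alpha_i(\omega|\Psi)\subseteq B$. So PPK at $\omega|\Psi$ gives $\Pi_i(\omega|\Psi)=\Pi_i(\omega|B)$, which proves (H3).

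By (H1)–(H3), if $A=\alpha_i(\omega)$ then
$$\Pi_i(u)=\Pi_i(\omega)\iff \alpha_i(u)=A\ \text{ and }\ u|A\in\Pi_i(\omega).\tag{1}$$

A *complement* is a family $(\Lambda_i)$ satisfying:

- **(C1)** $\Lambda_i(\omega)$ is the cell of $\omega$ in a partition of its space.
- **(C2)** $\Lambda_i(\omega|\Psi)=\Lambda_i(\omega)|\Psi$.
- **(C3)** $\Pi_i$ is constant on $\Lambda_i(\omega)$.
- **(C4)** $\Lambda_i(\omega)|\alpha_i(\omega)=\Pi_i(\omega)$.

In place of (C4), [BS1] requires Implicit Measurability: $\Lambda_i(s)=\Lambda_i(\omega)|\alpha_i(\omega)$ for $s\in\Pi_i(\omega)$. The two are equivalent given (C1)–(C3). Indeed, "$\subseteq$" in (C4) follows from (C3) and (1), and Implicit Measurability gives "$\supseteq$". Conversely, (C4) at $s$ and at $\omega$, with (H2), gives Implicit Measurability.

### Logic

Formulas are built from $\top$ and atoms by $\neg$, $\wedge$, awareness $a_i$, explicit knowledge $k_i$ and implicit knowledge $\ell_i$. A formula is *explicit* if it contains no $\ell_i$. It is *over* $\Phi$ if its set of atoms $\mathsf{At}(\varphi)$ is contained in $\Phi$.

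Truth at $\omega$ is defined for formulas over $\operatorname{lev}\omega$. An atom $p$ is evaluated at $\omega|\{p\}$, and the Boolean clauses are classical. The modal clauses are:

- $\omega\models a_i\varphi$ iff $\mathsf{At}(\varphi)\subseteq\alpha_i(\omega)$.
- $\omega\models k_i\varphi$ iff $\omega\models a_i\varphi$ and $\varphi$ holds throughout $\Pi_i(\omega)$.
- Given a complement, $\omega\models\ell_i\varphi$ iff $\varphi$ holds throughout $\Lambda_i(\omega)$.

By (H3) and (C2), projections preserve truth values wherever the formula remains defined. Extensions preserve the truth values of explicit formulas. A formula is *valid* if it is true wherever it is defined. *Strong completeness* means that every consistent set of formulas is true at some state.

An *FH model* is a Kripke model with equivalence relations $R_i$ and awareness sets $\mathcal A_i(w)\subseteq\mathsf{At}$ that are constant on $R_i$-classes. There $\ell_i$ is the box of $R_i$, $a_i\varphi$ means $\mathsf{At}(\varphi)\subseteq\mathcal A_i(w)$, and $k_i\varphi$ means $\ell_i\varphi\wedge a_i\varphi$.

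We use LPA in its standard form: multi-agent S5 for the $\ell_i$, together with
$$k_i\varphi\leftrightarrow\ell_i\varphi\wedge a_i\varphi,\qquad a_i\varphi\leftrightarrow\bigwedge_{p\in\mathsf{At}(\varphi)}a_ip,\qquad a_i\varphi\to\ell_ia_i\varphi,\qquad\neg a_i\varphi\to\ell_i\neg a_i\varphi.$$

We need two known facts.

**(F1)** LPA is sound and strongly complete for FH models, and is decidable.

Completeness is the usual canonical model argument, with $\mathcal A_i(\Gamma)=\{p:a_ip\in\Gamma\}$; see [FH, HR]. For decidability, eliminate $k_i$ and replace $a_i\varphi$ by $\bigwedge_{p\in\mathsf{At}(\varphi)}\ell_iq_{i,p}$ with fresh atoms $q_{i,p}$. This reduces satisfiability to that of multi-agent S5, which is decidable [HM].

**(F2)** [BS1] The top space of a complemented HMS model, with relations given by $\Lambda_i$ and awareness given by $\alpha_i$, is an FH model, called its *FH transform*. Each top state satisfies the same formulas in both models.

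## 3. The extension theorem

Call a pre-model *rich* if it satisfies the following two conditions.

- **(R1)** If $s\in S_X$, $t\in S_Y$ and $s|Y=t|X$, then some $u\in S_{X\cup Y}$ has $u|X=s$ and $u|Y=t$. We call $u$ an *amalgam* of $s$ and $t$.
- **(R2)** For every $s\in S_\emptyset$ and every $\Phi$, some $d\in S_\Phi$ has $d|\emptyset=s$ and $\alpha_i(d)=\emptyset$ for all $i$.

**Lemma 1.** A rich pre-model is a self-complementing HMS model.

*Proof.* By (H3), an amalgam $u$ of $s$ and $t$ has $\alpha_i(u)=\alpha_i(s)\cup\alpha_i(t)$.

Let $\Phi\supseteq\operatorname{lev}s$. Amalgamate $s$ with a state of level $\Phi\setminus\operatorname{lev}s$ given by (R2) for $s|\emptyset$. This shows that *every state lifts to every higher level with unchanged awareness*. In particular, the projections are surjective.

The family $\Lambda_i^\Pi$ satisfies (C1) and (C3) by definition. Also, (H3) gives $\Lambda_i^\Pi(\omega)|\Psi\subseteq\Lambda_i^\Pi(\omega|\Psi)$.

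For the reverse inclusion, let $\Psi\subseteq\operatorname{lev}\omega$, let $t\in\Lambda_i^\Pi(\omega|\Psi)$, and put $A=\alpha_i(\omega)$. Then $\alpha_i(t)=A\cap\Psi$ and $t|A\in\Pi_i(\omega)|\Psi$. Choose $s\in\Pi_i(\omega)$ with $s|\Psi=t|A$. Amalgamate $s$ and $t$, and lift the result to a state $u$ of level $\operatorname{lev}\omega$ with unchanged awareness. Then $\alpha_i(u)=A$, $u|A=s$ and $u|\Psi=t$. By (1), $u\in\Lambda_i^\Pi(\omega)$. This proves (C2).

Finally, (C2) and (1) give $\Lambda_i^\Pi(\omega)|A=\Lambda_i^\Pi(\omega|A)=\Pi_i(\omega)$, which is (C4). ∎

**Lemma 2 (padding).** Every pre-model extends to an HMS model satisfying (R2). The extension is finite if the pre-model is.

*Proof.* Take a state $\langle\omega,\Phi\rangle$ of level $\Phi$ for each $\omega$ and each $\Phi\supseteq\operatorname{lev}\omega$. Identify $\langle\omega,\operatorname{lev}\omega\rangle$ with $\omega$. Put
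$$\langle\omega,\Phi\rangle|\Psi=\langle\omega|\Psi,\Phi\cap\Psi\rangle,\qquad\Pi_i\langle\omega,\Phi\rangle=\Pi_i(\omega).$$
Make atoms false at new states of singleton level. Conditions (H1)–(H3) at $\langle\omega,\Phi\rangle$ follow from those at $\omega$. The state $\langle\omega,\mathsf{At}\rangle$ projects to $\langle\omega,\Phi\rangle$, which gives surjectivity. The states $\langle s,\Phi\rangle$ with $s\in S_\emptyset$ witness (R2). ∎

Amalgams cannot simply be pairs with componentwise projections. An agent may know $p\leftrightarrow q$ at $s$ and $q\leftrightarrow r$ at $t$. At an amalgam she knows $p\leftrightarrow r$, and this knowledge must survive when $q$ is projected away. We therefore let each new state remember the whole pair.

**Lemma 3.** Let $N$ be a pre-model and let $X,Y\subseteq\mathsf{At}$. There is a pre-model extending $N$ in which all $s\in S_X^N$ and $t\in S_Y^N$ with $s|Y=t|X$ have an amalgam. No new state has level contained in $X$ or in $Y$. The extension is finite if $N$ is.

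*Proof.* Consider all pairs $e=(s,t)$ of states of $N$ with
$$\operatorname{lev}s\subseteq X,\qquad\operatorname{lev}t\subseteq Y,\qquad s|Y=t|X.$$
Put $\operatorname{lev}e=\operatorname{lev}s\cup\operatorname{lev}t$ and $\alpha_i(e)=\alpha_i(s)\cup\alpha_i(t)$. By (H3),
$$\Pi_i(s)|Y=\Pi_i(t)|X.\tag{2}$$
Comparing levels gives $\operatorname{lev}e\cap X=\operatorname{lev}s$ and $\alpha_i(e)\cap X=\alpha_i(s)$, and likewise for $Y$ and $t$. Write $(s,t)\sim_i(s',t')$ if $\Pi_i(s)=\Pi_i(s')$ and $\Pi_i(t)=\Pi_i(t')$. This is an equivalence relation, and $\alpha_i$ is constant on its classes.

For $\Psi\subseteq\operatorname{lev}e$, define a state $[e,\Psi]$ of level $\Psi$. It is $s|\Psi$ if $\Psi\subseteq X$, and it is $t|\Psi$ if $\Psi\subseteq Y$. These agree when both apply. Otherwise it is a new state, distinct for distinct $(e,\Psi)$. On new states define
$$[e,\Psi]|\Upsilon=[e,\Psi\cap\Upsilon],\qquad\Pi_i[e,\Psi]=\{[e',\Psi\cap\alpha_i(e)]:e'\sim_ie\}.\tag{3}$$

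We claim that (3) also holds when $[e,\Psi]$ is an old state. This is clear for the first equation. For the second, suppose by symmetry that $\Psi\subseteq X$. The right side is then
$$\{(s'|\alpha_i(s))|\Psi:\ (s',t')\sim_ie\}.$$
By (H1) this set is contained in $\Pi_i(s)|\Psi$. Conversely, let $s'\in\Pi_i(s)$. By (2) there is $t'\in\Pi_i(t)$ with $s'|Y=t'|X$, and $(s',t')\sim_ie$ by (H2). So the set equals $\Pi_i(s)|\Psi=\Pi_i(s|\Psi)$, as claimed.

Since (3) holds for all $[e,\Psi]$, the axioms follow. (H1) holds because $e\sim_ie$. (H2) holds because $\sim_i$ is an equivalence relation preserving $\alpha_i$. Both sides of (H3) equal $\{[e',\Psi\cap\Upsilon\cap\alpha_i(e)]:e'\sim_ie\}$.

No new state has singleton level, so the valuation needs no change. The required amalgams are the states $[(s,t),X\cup Y]$. ∎

**Proof of Theorem A.** (1) Let $N_0$ be the padding of $M$. Obtain $N_{k+1}$ by applying Lemma 3 to $N_k$ for every pair $(X,Y)$, with disjoint sets of new states, and taking the union. Let $M^+=\bigcup_kN_k$.

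These unions are pre-models, because the axioms at a state are unaffected by extension. The pre-model $M^+$ satisfies (R1) by construction. It satisfies (R2) because $S_\emptyset$ never changes. Now apply Lemma 1.

Condition (R1) is trivial when $X$ and $Y$ are comparable. So with one atom, $N_0$ is already rich. With two atoms $p,q$, one application of Lemma 3 to $(\{p\},\{q\})$ suffices, since it adds only top states. In both cases finiteness is preserved.

(2) We use a special case of the transform in [BS1]. Given an FH model $K$ on $W$, let $K^\flat$ have spaces $S_\Phi=W\times\{\Phi\}$, the evident projections and valuation, and
$$\Pi_i(w,\Phi)=R_i(w)\times\{\mathcal A_i(w)\cap\Phi\}.$$
Then (H1)–(H3) hold, and $\Lambda_i^\Pi(w,\Phi)=R_i(w)\times\{\Phi\}$. This satisfies (C1)–(C4), and the FH transform is $K$.

(3) Every state is a projection of a top state, so (F1) and (F2) give soundness. Strong completeness follows from (F1), (F2) and part (2). ∎

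## 4. When no new states are needed

Let $Z$ be a symmetric relation that relates only states of equal level. Call it *$i$-stable* if $\omega\,Z\,\omega'$ implies:

- **(a)** $\Pi_i(\omega)=\Pi_i(\omega')$.
- **(b)** $(\omega|\Psi)\,Z\,(\omega'|\Psi)$ for all $\Psi$.
- **(c)** For every $u$ that projects to $\omega$, there is $u'$ that projects to $\omega'$ with $u\,Z\,u'$.

Unions and reflexive-transitive closures of $i$-stable relations are $i$-stable. Hence there is a largest $i$-stable relation $\approx_i$, and it is an equivalence relation.

**Proof of Theorem B.** An equivalence relation within the spaces is $i$-stable exactly when its classes satisfy (C1)–(C3). Indeed, (a) is (C3), while (b) and (c) are the two inclusions in (C2). So every complement refines $\approx_i$.

Suppose a complement exists, and let $s\in\Pi_i(\omega)$. By (C4) and (H2), $\Lambda_i(s)=\Pi_i(\omega)$. Hence $\Pi_i(\omega)$ lies in one $\approx_i$-class.

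Conversely, suppose each $\Pi_i(\omega)$ lies in one class. Let $\Lambda_i(\omega)$ be the class of $\omega$, and put $A=\alpha_i(\omega)$. By (C2) and (H1), $\Lambda_i(\omega)|A=\Lambda_i(\omega|A)\supseteq\Pi_i(\omega)$. The reverse inclusion follows from (a) and (1). So (C4) holds.

For a finite model given by its tables, start with all equal-level pairs satisfying (a). Repeatedly delete any pair that violates (b) or (c), together with its converse. No pair of $\approx_i$ is ever deleted, and the final relation is stable. This computes $\approx_i$ in polynomial time.

For the example, take one agent and
$$S_\emptyset=\{*\},\quad S_{\{p\}}=\{0,1\},\quad S_{\{q\}}=\{x,y\},\quad S_{\{p,q\}}=\{x0,x1,y1\},$$
with the coordinate projections and any valuation. Put
$$\Pi(*)=\Pi(0)=\{*\},\qquad\Pi(1)=\{1\},$$
$$\Pi(x)=\Pi(y)=\Pi(x0)=\{x,y\},\qquad\Pi(x1)=\Pi(y1)=\{x1,y1\}.$$
Conditions (H1)–(H3) hold. In a complement, (C3) would force $\Lambda(x0)=\{x0\}$. This set does not project onto $\{x,y\}$, contradicting (C4). ∎

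## 5. A finite model with no finite complemented extension

Let $F$ be the field with three elements, and put
$$g=\frac{1+z}{1-z}\in F[[z]].$$
For $m>0$ the rational function $g^m$ has a pole at $z=1$. In particular, $g$ has infinite order.

We encode multiplication by $g$ in information partitions. The algebraic device comes from bireversible automata for lamplighter groups [BDR, SS]. The use of such aperiodicity to obstruct finiteness is inspired by Wise's square complexes [W].

### The model

The atoms are $p,q,r$ and the agents are $1,2,3,4$. We abbreviate $\{p,q\}$ to $pq$, and so on. Below, $\sigma,\tau\in\{+1,-1\}\subset F$, $\ x,x',y,y'\in F$ and $\varepsilon\in\{0,1\}$. We first define a finite pre-model, the *core*. Its valuation is arbitrary.

**Levels without $r$.** The space $S_\emptyset$ is a singleton. The spaces $S_p$ and $S_q$ are copies of the set of tuples $(\sigma,x;\tau,y)$. The space $S_{pq}$ consists of all tuples
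$$(\varepsilon;\ \sigma,x,x';\ \tau,y,y').$$
Such a tuple projects to $(\sigma,x;\tau,y)\in S_p$ and to $(\sigma,x';\tau,y')\in S_q$.

On each of these spaces, $\Pi_i$ is the partition according to what $i$ observes. On $S_p$ and $S_q$, agents 1 and 2 observe $(\tau,y)$, and agents 3 and 4 observe $(\sigma,x)$. On $S_{pq}$, agents 1 and 2 observe $(\varepsilon,\tau,y,y')$, and agents 3 and 4 observe $(\varepsilon,\sigma,x,x')$. On $S_{pq}$ each agent also observes one element of $F$:

| Case | Agent 1 | Agent 2 | Agent 3 | Agent 4 |
|---|---|---|---|---|
| $\varepsilon=0$ | $x'-x$ | $x'-x$ | $y'-y$ | $y'-y$ |
| $\varepsilon=1,\ (x,x')=(1,1)$ | $x'+\sigma x$ | $x'-\sigma x$ | $y'-y$ | $y'-y$ |
| $\varepsilon=1,\ (x,x')\ne(1,1)$ | $x'+\sigma x$ | $x'-\sigma x$ | $y'+\tau y$ | $y'-\tau y$ |

Every cell in $S_{pq}$ has six elements. It projects bijectively onto a cell in $S_p$ and onto a cell in $S_q$. So (H1)–(H3) hold at these levels.

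**Levels with $r$.** Each of $S_r$, $S_{pr}$ and $S_{qr}$ is a copy of the set of pairs $(\tau,y)$. The state $(\tau,y)\in S_{pr}$ projects to $(\tau,y)\in S_r$ and to $(+,1;\tau,y)\in S_p$. The same holds with $q$ in place of $p$.

The top states are $w(\varepsilon,\tau,y)$. Such a state projects to $(\tau,y)$ in $S_r$, $S_{pr}$ and $S_{qr}$, and to $(\varepsilon;+,1,1;\tau,y,y)$ in $S_{pq}$.

At these levels agents 1 and 2 are unaware of $r$: we put $\Pi_i(\omega)=\Pi_i(\omega|pq)$. Agents 3 and 4 are fully aware. They observe only $\varepsilon$ on the top space, and nothing on $S_r$, $S_{pr}$ and $S_{qr}$. Their cells project onto cells; for the projection to $S_{pq}$ this uses the first two rows of the table.

So the core is a pre-model. Let $M$ be its padding from Lemma 2. It is a finite HMS model.

### Proof of Theorem C

Suppose $N$ is a finite extension of $M$ with a complement. A *walk* with word $i_1i_2\ldots$ is a finite or infinite sequence $v_0,v_1,\ldots$ of states of $N$ with $v_s\in\Lambda_{i_s}(v_{s-1})$. We use two facts.

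- By (C2), walks project to walks, and a walk starting at $v|\Psi$ lifts to a walk starting at $v$.
- By (C4), $\Lambda_i(v)=\Pi_i(v)$ whenever $\alpha_i(v)=\operatorname{lev}v$. So walks from core states of level contained in $pq$ follow the core partitions. So do walks of agents 3 and 4 from any core state.

Call a step *forward* if agent 1 changes $\sigma$ from $+$ to $-$, or agent 2 changes it from $-$ to $+$. When $\varepsilon=1$, a forward step in $S_{pq}$ from time $s$ to time $s+1$ satisfies
$$x'_{s+1}-x_{s+1}=x'_s+x_s.\tag{4}$$
In the third row of the table, the same holds with agents $3,4$ and coordinates $\tau,y,y'$ in place of agents $1,2$ and coordinates $\sigma,x,x'$.

Put $w_\varepsilon=w(\varepsilon,+,0)$ and $t=w_0|pr=w_1|pr$. Note that also $w_0|qr=w_1|qr$.

**Step 1: finiteness gives a closed walk.** Consider the walk in $S_p$ with word $1212\ldots$ and states $((-1)^s,1;+,0)$. Lift it to a walk $v_0=t,v_1,\ldots$. Since $N$ is finite, $v_{2j}=v_{2l}$ for some $j<l$. Let
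$$\gamma_0=(v_0,v_1,\ldots,v_{2l}=v_{2j},v_{2j-1},\ldots,v_0).$$
This closed walk consists of $2l$ forward steps followed by $2j$ reversed forward steps. Put $m=2(l-j)>0$.

**Step 2: transporting the walk.** Suppose $\gamma_k$ is a walk starting at $t$. Lift it to a walk $\beta_k$ starting at $w_1$. Lift $\beta_k|qr$ to a walk $\beta'_k$ starting at $w_0$. Put $\gamma_{k+1}=\beta'_k|pr$, which again starts at $t$.

All these walks have the same word and the same sequence of signs $\sigma$. The coordinates $\tau,y,y'$ keep the values $+,0,0$.

Let $x_{k,s}$ be the $x$-coordinate of $\gamma_k|p$ at time $s$. Then $x_{0,s}=x_{k,0}=1$. Along $\beta'_k|pq$ we have $x'=x$. Hence $\beta_k|pq$ has $(x,x')=(x_{k,s},x_{k+1,s})$ at time $s$.

Put $X_s=\sum_kx_{k,s}z^k$. At a forward step, (4) for all $k$ and $x_{0,s}=x_{0,s+1}$ give
$$(1-z)X_{s+1}=(1+z)X_s.$$
So a forward step multiplies $X_s$ by $g$, and a reversed step divides it by $g$. Since $X_0=1/(1-z)$, the final values $\xi_k$ of $x_{k,s}$ satisfy
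$$\sum_k(\xi_k-1)z^k=\frac{g^m-1}{1-z}.$$
The right side has a pole at $z=1$, so it is not a polynomial. Hence $\xi_k\neq1$ for infinitely many $k$, and
$$n_k:=\#\{h<k:(\xi_h,\xi_{h+1})\ne(1,1)\}\longrightarrow\infty.$$

Let $t_k,b_k,b'_k$ be the endpoints of $\gamma_k,\beta_k,\beta'_k$. Then $t_0=t$ because $\gamma_0$ is closed, and
$$b_k|pr=t_k,\qquad b_k|qr=b'_k|qr,\qquad b'_k|pr=t_{k+1},$$
$$b_k|pq=(1;+,\xi_k,\xi_{k+1};+,0,0),\qquad b'_k|pq=(0;+,\xi_{k+1},\xi_{k+1};+,0,0).$$
In particular, $t_k|r=t|r$ for all $k$.

**Step 3: infinitely many endpoints are distinct.** Let $\rho$ be the walk in $S_r$ with word $3434\ldots$ and states $((-1)^s,y_s)$, where $y_1=1$ and all other $y_s$ are $0$. It starts at $t|r$, so it has a lift from every $t_k$. For such a lift $\lambda$, let $Y(\lambda)$ be the generating series, over time, of the $y$-coordinates of $\lambda|p$.

*Claim.* For every lift $\lambda$ of $\rho$ from $t_k$, the walk $\lambda|p$ has signs $\tau=(-1)^s$, and $Y(\lambda)=g^{n_k}z$.

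For $k=0$ the lift stays in the core. There the projections to $p$ and to $r$ share $(\tau,y)$, so the claim holds.

Now let $\lambda$ start at $t_{k+1}$. Lift it from $b'_k$, project to $qr$, lift from $b_k$, and project to $pr$. The result is a lift $\lambda'$ of $\rho$ from $t_k$. All these walks have the same signs $\tau$, which are $(-1)^s$ by induction.

Along the lift from $b'_k$ we have $y'=y$. Along the lift from $b_k$, the coordinates $y$ and $y'$ therefore have series $Y(\lambda')$ and $Y(\lambda)$, both with constant term $0$. There are two cases.

- If $(\xi_k,\xi_{k+1})=(1,1)$, then $y'=y$ throughout, so $Y(\lambda)=Y(\lambda')$.
- Otherwise (4) applies to $y,y'$ at every step. It gives $(1-z)Y(\lambda)=(1+z)Y(\lambda')$, so $Y(\lambda)=gY(\lambda')$.

This proves the claim.

By the claim, $t_k=t_h$ implies $g^{n_k}=g^{n_h}$, and hence $n_k=n_h$. Since $n_k\to\infty$, there are infinitely many distinct states $t_k$. This contradicts the finiteness of $N$. ∎

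## 6. A logic of implicit knowledge for all HMS models

### 6.1 The canonical model is self-complementing

Let $\mathrm{Th}(\omega)$ be the set of explicit formulas true at $\omega$. By Theorem A and (F2), HMS models and FH models satisfy the same sets of explicit formulas. By (F1), satisfiability of explicit formulas is therefore compact and decidable.

We use the canonical model $C$ of [HMS2], and include its short construction. Let $C_\Phi$ be the set of theories of level-$\Phi$ states of HMS models. Projections restrict the vocabulary, and are surjective. An atom is true at a theory iff it belongs to it. Put
$$\mathrm{Kn}_i(\Gamma)=\{\varphi:k_i\varphi\in\Gamma\},\qquad\alpha_i(\Gamma)=\{p:a_ip\in\Gamma\},$$
$$\Pi_i(\Gamma)=\{\Delta\in C_{\alpha_i(\Gamma)}:\mathrm{Kn}_i(\Delta)=\mathrm{Kn}_i(\Gamma)\}.$$
Note that $\alpha_i(\Gamma)$ is the set of atoms occurring in $\mathrm{Kn}_i(\Gamma)$.

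**Lemma 4.** $C$ is a self-complementing HMS model, and $\mathrm{Th}(\Gamma)=\Gamma$ for each of its states.

*Proof.* (H1), (H2) and the inclusion $\Pi_i(\Gamma)|\Psi\subseteq\Pi_i(\Gamma|\Psi)$ follow from the definitions. Write $\Gamma=\mathrm{Th}(\omega)$ and $A=\alpha_i(\omega)$. By (H2) in the model of $\omega$,
$$s\in\Pi_i(\omega)\ \Longrightarrow\ \mathrm{Th}(s)\in\Pi_i(\Gamma).\tag{5}$$

Let $\Delta\in\Pi_i(\Gamma|\Psi)$ and $\psi\in\Delta$. Known formulas are true, so $k_i\neg\psi\notin\Delta$. Hence $k_i\neg\psi\notin\Gamma$. Since $\psi$ is over $A$, some $s\in\Pi_i(\omega)$ satisfies $\psi$. As $\Delta$ is closed under conjunction, the set
$$\Delta\cup\{k_i\varphi:\varphi\in\mathrm{Kn}_i(\Gamma)\}\cup\{\neg k_i\varphi:\varphi\text{ explicit over }A,\ \varphi\notin\mathrm{Kn}_i(\Gamma)\}$$
is finitely satisfiable. By compactness it lies in some $\Delta'\in C_A$. Then $\Delta'\in\Pi_i(\Gamma)$ and $\Delta'|\Psi=\Delta$. This proves (H3).

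The equality $\mathrm{Th}(\Gamma)=\Gamma$ is proved by induction on formulas. Only $k_i\varphi$ with $\varphi$ over $A$ needs an argument. If $k_i\varphi\in\Gamma$, every member of $\Pi_i(\Gamma)$ contains $k_i\varphi$, and hence $\varphi$. If $k_i\varphi\notin\Gamma$, then (5) supplies a member containing $\neg\varphi$.

Now let $C^+$ be the rich extension of $C$ built in Section 3. The map $\mathrm{Th}:C^+\to C$ fixes $C$, commutes with projections, and preserves levels and awareness. It therefore carries witnesses for (R1) and (R2) into $C$. So $C$ is rich, and Lemma 1 applies. ∎

From now on, $C$ carries the complement $\Lambda^\Pi$. Two of its states of equal level lie in the same $i$-cell iff they have the same $\mathrm{Kn}_i$.

### 6.2 Forgetting atoms

We adapt the bounded-bisimulation method for uniform interpolation [Vi, FLD]. Uniform interpolants are also used in [DFVW] to eliminate speculative knowledge.

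For a state of finite level, let $\mathrm{tp}_0(\omega)$ record its level, its true atoms and all the sets $\alpha_i(\omega)$. Let
$$\mathrm{tp}_{n+1}(\omega)=\big(\mathrm{tp}_0(\omega),\ (\{\mathrm{tp}_n(s):s\in\Pi_i(\omega)\})_i\big).$$
For each $n$ and each finite level $A$ there are finitely many objects of this shape, and they can be listed effectively. We call them *$n$-types*, whether or not they are realized.

Each $n$-type $\theta$ of level $A$ is defined, among states of level $A$, by an explicit formula $\chi_\theta$ over $A$. For $n=0$, take the appropriate conjunction of formulas $p$, $\neg p$, $a_ip$ and $\neg a_ip$. For $\theta=(\theta_0,(T_i)_i)$, take
$$\chi_{\theta_0}\wedge\bigwedge_i\Big(k_i\bigvee_{\theta'\in T_i}\chi_{\theta'}\ \wedge\bigwedge_{\theta'\in T_i}\neg k_i\neg\chi_{\theta'}\Big).$$
The *depth* of an explicit formula is the nesting depth of the operators $k_i$ in it.

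**Lemma 5.** Let $A\subseteq\Phi$ be finite. Suppose $\omega\in C_\Phi$ and $s\in C_A$ satisfy $\mathrm{tp}_n(\omega|A)=\mathrm{tp}_n(s)$. Then some $u\in C_\Phi$ has $u|A=s$ and agrees with $\omega$ on explicit formulas of depth at most $n$.

*Proof.* Call a triple $(v,t,m)$ *matched* if $v,t$ are states of $C$, $\operatorname{lev}v\subseteq\Phi$ and $\mathrm{tp}_m(v|A)=\mathrm{tp}_m(t)$. Its *$i$-successors* are the following matched triples.

- If $m\ge1$: those $(v',t',m-1)$ with $v'\in\Pi_i(v)$ and $t'\in\Pi_i(t)$.
- If $m=0$: those $(v',t',0)$ with $t'\in\Pi_i(t)$ and $\operatorname{lev}v'=\alpha_i(v')=\alpha_i(v)$.

If $m\ge1$, equality of types and (H3) show that every $v'\in\Pi_i(v)$ and every $t'\in\Pi_i(t)$ occurs in a successor.

If $m=0$, every $t'\in\Pi_i(t)$ still occurs. Indeed, $\operatorname{lev}t'=\alpha_i(t')=\alpha_i(v)\cap A$. So its $0$-type extends to a $0$-type of level $\alpha_i(v)$ in which $i$ is fully aware. Every $0$-type is realized, using a one-world FH model.

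Build a tree whose nodes $x$ carry labels $(v_x,t_x,m_x)$. The root has label $(\omega,s,n)$. For each agent $i$, a node that is not itself an $i$-child receives one $i$-child for each $i$-successor of its label. Such a node $h$ and its $i$-children form an *$i$-cell with head $h$*. For each $i$, these cells partition the tree.

Give each node $x$ the true atoms and awareness sets of $v_x$. The awareness of $i$ is constant on $i$-cells, so this defines an FH model $K$. We prove two statements by induction on explicit $\varphi$.

1. If $\varphi$ is over $\operatorname{lev}t_x$, then $K,x\models\varphi$ iff $t_x\models\varphi$.
2. If $\varphi$ is over $\operatorname{lev}v_x$ and has depth at most $m_x$, then $K,x\models\varphi$ iff $v_x\models\varphi$.

The cases of atoms and awareness follow from the agreement of $0$-types, and the Boolean cases are immediate. Consider $k_i\psi$. If $i$ is unaware of $\psi$, both sides are false. Otherwise let $h$ be the head of the $i$-cell of $x$, and let $y$ range over that cell.

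For statement 1, we have $\Pi_i(t_x)=\Pi_i(t_h)$ by (H2). The states $t_y|\alpha_i(t_h)$ are exactly the members of this set. Apply the induction hypothesis to $\psi$ at each $y$.

For statement 2, we have $m_h\ge m_x\ge1$. So $\Pi_i(v_x)=\Pi_i(v_h)$, and the states $v_y|\alpha_i(v_h)$ are exactly its members. Each $m_y$ is at least $m_h-1$, and hence at least the depth of $\psi$. Again the induction hypothesis applies.

Take $u$ to be the theory of $(\text{root},\Phi)$ in $K^\flat$. ∎

Let $\varphi$ be explicit of depth $n$, and let $A\subseteq\Phi=\mathsf{At}(\varphi)$. Define $\varphi^A$ as the disjunction of the $\chi_\theta$, over those $n$-types $\theta$ of level $A$ for which $\chi_\theta\wedge\varphi$ is satisfiable. This is a computable explicit formula over $A$. For $s\in C_A$,
$$s\models\varphi^A\iff s=u|A\text{ for some }u\in C_\Phi\text{ with }u\models\varphi.\tag{6}$$
The implication from left to right is Lemma 5. For the converse, take $\theta=\mathrm{tp}_n(s)$. In particular, $\varphi\to\varphi^A$ is valid in $C$, hence in all FH models, and so it is a theorem of LPA.

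### 6.3 The axiomatization

Fix an agent $i$ and an explicit $\varphi$. For $A\subseteq\Phi=\mathsf{At}(\varphi)$, put
$$\delta_A=\bigwedge_{p\in A}a_ip\wedge\bigwedge_{p\in\Phi\setminus A}\neg a_ip,\qquad\eta_A=(\delta_A\wedge\varphi)^A.$$
Write $\Diamond_i$ for $\neg\ell_i\neg$. Let $\mathrm{LPA}^+$ be LPA, with the same rules, extended by all instances of
$$\delta_A\wedge\eta_A\to\Diamond_i\varphi.\tag{Ign}$$
The scheme says that an agent cannot implicitly exclude a situation that is compatible with her awareness and with the facts expressible in her vocabulary.

**Proof of Theorem D.**

*Soundness in $C$.* The axioms and rules of LPA are sound in $C$ by Lemma 4 and (F2). For (Ign), suppose $\omega\in C_\Phi$ satisfies $\delta_A\wedge\eta_A$. By (6), some $u\in C_\Phi$ has $u|A=\omega|A$ and satisfies $\delta_A\wedge\varphi$. Agent $i$ has awareness $A$ at both states, so $u\in\Lambda_i^\Pi(\omega)$ by (1). Hence $\omega\models\Diamond_i\varphi$.

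*Elimination.* LPA proves $\delta_A\to\ell_i\delta_A$ and $\delta_A\wedge\varphi\to\eta_A$. Hence it proves $\delta_A\wedge\Diamond_i\varphi\to\Diamond_i\eta_A$. Conversely, (Ign) and S5 give the provable implications
$$\delta_A\wedge\Diamond_i\eta_A\ \to\ \Diamond_i(\delta_A\wedge\eta_A)\ \to\ \Diamond_i\Diamond_i\varphi\ \to\ \Diamond_i\varphi.$$
Since $\eta_A$ is over $A$, LPA also proves $\delta_A\to(\Diamond_i\eta_A\leftrightarrow\neg k_i\neg\eta_A)$. The cases $\delta_A$ are exhaustive, so $\mathrm{LPA}^+$ proves
$$\Diamond_i\varphi\ \leftrightarrow\ \bigvee_{A\subseteq\Phi}(\delta_A\wedge\neg k_i\neg\eta_A).\tag{7}$$

The right side of (7) is explicit and has exactly the atoms of $\varphi$. Provably equivalent formulas with the same atoms may be interchanged under $\ell_i$, $a_i$ and $k_i$. Working from the inside out, we can therefore compute for each formula $\psi$ a provably equivalent explicit formula $\psi^*$ with the same atoms.

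*Identification of $\Vdash$.* We claim that
$$\omega\Vdash\psi\iff C,\mathrm{Th}(\omega)\models\psi.\tag{8}$$
It suffices to check that the right side satisfies the recursive clauses defining $\Vdash$. This is immediate for atoms, Boolean connectives and $a_i$. It satisfies (L) by the description of the cells of $C$ after Lemma 4.

For $k_i$, soundness in $C$ and Lemma 4 show that $C,\mathrm{Th}(\omega)\models k_i\psi$ iff $\omega\models k_i\psi^*$. The latter holds iff $i$ is aware of $\psi$ at $\omega$ and $C,\mathrm{Th}(s)\models\psi$ for all $s\in\Pi_i(\omega)$. This is the required clause. So (8) holds, and $\mathrm{LPA}^+$ is sound for all HMS models.

*Completeness and decidability.* Let $\Sigma$ be $\mathrm{LPA}^+$-consistent. Then $\Sigma^*=\{\psi^*:\psi\in\Sigma\}$ is LPA-consistent. It is therefore satisfiable in an FH model, and so it is true at a top state of $C$. By soundness and (8), $\Sigma$ is true there under $\Vdash$.

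This argument also shows that $\psi$ is $\mathrm{LPA}^+$-consistent iff $\psi^*$ is LPA-consistent. The latter is decidable by (F1).

*The last assertion.* Suppose $\omega\Vdash\ell_i\varphi$ with $\varphi$ explicit. Let $u$ be a state of a complemented model with $\mathrm{Th}(u)=\mathrm{Th}(\omega)$. By (C1) and (C3), every state in $\Lambda_i(u)$ has the same level and the same $\mathrm{Kn}_i$ as $\omega$. By (L), each such state satisfies $\varphi$, so $u\models\ell_i\varphi$. For the converse, take the state $\mathrm{Th}(\omega)$ of the complemented model $C$ and use (8). ∎

**Remark.** Some addition to LPA is unavoidable in Theorem D. Let $\theta=p\wedge\bigwedge_j\neg a_jp$. All states of level $\{p\}$ that satisfy $\theta$ have the same explicit theory: atom-free formulas have fixed truth values, and every formula $a_j\psi$ or $k_j\psi$ containing $p$ is false there. Yet both $\theta\wedge\ell_ip$ and $\theta\wedge\neg\ell_ip$ are LPA-consistent. So LPA is incomplete for any semantics in which the truth of a formula is determined by the explicit theory over its atoms.
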